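\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\ones}{\boldsymbol{1}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\adj}{\mathrm{adj}}

\title[Positive solutions: universality and critical window]{Positive solutions of random linear systems:\\ universality, critical window and sparsity}
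\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix whose entries are independent copies of a centered random variable $\xi$ of variance one, and let $\x$ solve
$$
\x=\ones+\frac{1}{\alpha\sqrt n}A_n\x\,.
$$
For Gaussian entries, Bizeul and Najim showed that the probability that $\x$ is componentwise positive jumps from $0$ to $1$ at $\alpha\sim\sqrt{2\log n}$. We determine this probability up to $o(1)$, uniformly in $\alpha>0$, for a class of laws that contains every law with a finite fourth moment. The critical window is of Gumbel type, and the expansion that they proposed at the critical scaling is correct.

We also find the limits of this universality. If $\xi$ is symmetric or $\E|\xi|^{8/3}<\infty$, the threshold $\sqrt{2\log n}$ holds if and only if $\PP\{\xi<-t\}=o(t^{-4}\log^2t)$. It holds for all laws with $\xi_+\in L^p$ and $\xi_-\in L^q$ if and only if $q\ge4$ and $2/p+1/q\le1$.

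Finally, we establish the threshold for Gaussian interactions on any $d$-regular graph with $d\to\infty$, which answers a question of Akjouj and Najim, and we obtain a sharp threshold for non-homogeneous systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^2=1$, let $A=A_n$ be an $n\times n$ matrix of independent copies of $\xi$, and let $\alpha>0$. We study the linear system
\begin{equation}\label{eq:system}
\x=\ones+M\x\,,\qquad M=\frac{A}{\alpha\sqrt n}\,,
\end{equation}
where $\ones=(1,\dots,1)\in\R^n$. The system is called \emph{feasible} if it has a unique solution and all the components of this solution are positive. We write $P_n(\alpha)$ for the probability of this event.

The terminology comes from ecology. A positive solution of \eqref{eq:system} is an equilibrium of the Lotka--Volterra equations
$$
\frac{dx_k}{dt}=x_k\big(1-x_k+(M\x)_k\big)\,,\qquad k\in[n]=\{1,\dots,n\}\,,
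$$
at which all $n$ species coexist; see the survey \cite{tour}. Using a central limit theorem of Geman and Hwang \cite{GH}, Dougoud et al.\ \cite{dougoud} showed that feasibility is unlikely at a fixed scaling. Bizeul and Najim \cite{BN} then located the transition. Put
$$
\alpha_n^*=\sqrt{2\log n}\,.
$$
For Gaussian $\xi$ and $\alpha_n\to\infty$, they proved that $P_n(\alpha_n)\to0$ if $\alpha_n\le(1-\eps)\alpha_n^*$ and $P_n(\alpha_n)\to1$ if $\alpha_n\ge(1+\eps)\alpha_n^*$. Their argument rests on the concentration of Lipschitz functions of $A$, and it extends to laws for which this tool is available, such as strongly log-concave ones. They left open the case of bounded or discrete entries, and treated the scaling $\alpha_n^*$ itself only heuristically.

Later works changed the structure of the Gaussian matrix. Akjouj and Najim \cite{AN} considered two families of sparse matrices, Clenet, El Ferchichi and Najim \cite{CEN} correlated pairs of entries, and Clenet, Massol and Najim \cite{CMN} a block structure. In the physics literature, Jacquod \cite{jacquod} proposed a formula for the probability of feasibility in which the $x_k$'s are treated as independent Gaussian variables.

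In this article we compute $P_n(\alpha)$ for all $\alpha$, under tail conditions which we show to be sharp. For $4\le q<\infty$, consider the assumption
\begin{equation}\tag{$\mathrm H_q$}
\E|\xi|^{2q/(q-1)}<\infty\qquad\text{and}\qquad\PP\{\xi<-t\}=o\big(t^{-q}\log^2t\big)\quad(t\to\infty)\,.
\end{equation}
The main case is $(\mathrm H_4)$, which is weaker than $\E\xi^4<\infty$. Let $\Pb$ be the standard Gaussian tail function, let $t_\pm=\max(\pm t,0)$, and set
$$
\Lambda_n(\alpha)=n\,\Pb\Big(\sqrt{(\alpha^2-1)_+}\Big)\,.
$$

\begin{theo}[Feasibility]\label{th:main}
Assume $(\mathrm H_q)$ for some $q\ge4$. Then
$$
\sup_{\alpha>0}\Big|P_n(\alpha)-e^{-\Lambda_n(\alpha)}\Big|\xrightarrow[n\to\infty]{}0\,.
$$
In particular, if $\alpha_n^2=2\log n-\log(4\pi\log n)+1+2t+o(1)$ with $t\in\R$, then $P_n(\alpha_n)\to e^{-e^{-t}}$.
\end{theo}

The proof uses no bound on the spectral norm of $M$, which may be a positive power of $n$ under $(\mathrm H_q)$. We work instead with the numerators and the denominator in Cramer's rule, which are multilinear in the entries.

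\begin{rem}
The first order approximation $\x\approx\ones+M\ones$ would give $\alpha^2$ in place of $\alpha^2-1$. It therefore misses the expected number of negative components in the critical window by a factor $\sqrt e$.
\end{rem}

The proof comes with a rate, which confirms the heuristics of \cite{BN}: if $\E\xi^4<\infty$, then
\begin{equation}\label{eq:critical}
P_n(\alpha_n^*)=1-\sqrt{\frac e{4\pi\log n}}+\frac e{8\pi\log n}+O\big((\log n)^{-4/3}\big)\,.
\end{equation}

We turn to the obstructions to feasibility. Here nothing is assumed beyond $\E\xi=0$ and $\E\xi^2=1$.

\begin{theo}[Non-feasibility]\label{th:non}\leavevmode
\begin{enumerate}
\item For every $\eps\in(0,1)$, $\ \sup_{0<\alpha\le(1-\eps)\alpha_n^*}P_n(\alpha)\to0$.
\item If $P_n(c\,\alpha_n^*)\to1$ for some constant $c>0$, then
\begin{equation}\label{eq:left}
\PP\{\xi<-t\}=o\big(t^{-4}\log^2t\big)\,.
\end{equation}
\item Suppose that $\PP\{\xi>t\}\asymp t^{-p}$ and $\PP\{\xi<-t\}\asymp t^{-q}$, where $2<p\le q$ and $2/p+1/q>1$. Then $\sup_{0<\alpha\le n^c}P_n(\alpha)\to0$ for some $c>0$.
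\end{enumerate}
\end{theo}

In (2), one very negative entry makes a component negative. In (3), a very positive entry makes one species so abundant that a moderately negative entry eliminates another.

Say that \emph{the threshold holds} for $\xi$ if $\inf_{\alpha\ge(1+\eps)\alpha_n^*}P_n(\alpha)\to1$ for every $\eps>0$. The other half of the transition is automatic by Theorem \ref{th:non}(1).

\begin{coro}[Sharp conditions]\label{co:sharp}\leavevmode
\begin{enumerate}
\item Suppose that $\xi$ is symmetric or that $\E\xi_+^{8/3}<\infty$. Then the threshold holds if and only if \eqref{eq:left} does, and in that case the conclusion of Theorem \ref{th:main} holds.
\item Let $p,q\in[2,\infty]$. The threshold holds for every $\xi$ with $\xi_+\in L^p$ and $\xi_-\in L^q$ if and only if
$$
q\ge4\qquad\text{and}\qquad\frac2p+\frac1q\le1\,.
$$
\end{enumerate}
\end{coro}

Thus a finite variance alone is not enough, and the exponent $8/3$ cannot be lowered. For asymmetric laws with $\E\xi_+^{8/3}=\infty$, our characterization is in terms of moment classes; we do not have a criterion that decides every individual law.

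Our last result concerns structured systems. Let $d=d_n\in[n]$ and let $(\sigma_{ij})$ and $\br=(r_k)$ be deterministic, with
$$
\sigma_{ij}^2\le\frac1d\,,\qquad\sum_j\sigma_{ij}^2=\sum_i\sigma_{ij}^2=1\,,\qquad c_0\le r_k\le1\,,
$$
where $c_0>0$ does not depend on $n$. Consider the system
\begin{equation}\label{eq:sparse}
\x=\br+M\x\,,\qquad M_{ij}=\frac{\sigma_{ij}A_{ij}}{\alpha_n}\,.
\end{equation}

\begin{theo}[Sparse and non-homogeneous systems]\label{th:sparse}
Assume that $\alpha_n\to\infty$ and $d_n\alpha_n^2/\log n\to\infty$.
\begin{enumerate}
\item Suppose that the pairs $(A_{ij},A_{ji})$, $i\le j$, are independent and that $\E e^{tA_{ij}}\le e^{bt^2}$ for a constant $b$ and all $t\in\R$. Then \eqref{eq:sparse} has a unique solution with probability tending to one, and
$$
\max_{k\in[n]}\big|x_k-r_k-(M\br)_k\big|=o_P\big(1+\alpha_n^*/\alpha_n\big)\,.
$$
\item Suppose that the $A_{ij}$'s are i.i.d.\ $\mathcal N(0,1)$. Put $s_k^2=\sum_j\sigma_{kj}^2r_j^2$ and define $\widehat\alpha_n>0$ by
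$$
\sum_{k\in[n]}\exp\Big(-\frac{\widehat\alpha_n^2r_k^2}{2s_k^2}\Big)=1\,.
$$
For every $\eps>0$, the probability that \eqref{eq:sparse} is feasible tends to $0$ if $\alpha_n\le(1-\eps)\widehat\alpha_n$, and to $1$ if $\alpha_n\ge(1+\eps)\widehat\alpha_n$.
\end{enumerate}
\end{theo}

If $\br=\ones$ then $\widehat\alpha_n=\alpha_n^*$. When $(d\sigma_{ij}^2)$ is the adjacency matrix of a $d$-regular graph with $d\ge\log n$, the theorem applies to every $\alpha_n\to\infty$ and answers the open question of \cite{AN}. For $\alpha_n$ of order $\alpha_n^*$ it only requires $d\to\infty$, and this cannot be dropped (Remark \ref{rem:d}). For $\br\ne\ones$, it replaces the interval of undecided scalings in \cite{BN} by a single threshold.

\subsection*{Organization of the paper}
Sections \ref{sec:main}, \ref{sec:non} and \ref{sec:sparse} contain the proofs of Theorems \ref{th:main}, \ref{th:non} and \ref{th:sparse}. Section \ref{sec:various} deals with the expansion \eqref{eq:critical}, with entries bounded from below and with Corollary \ref{co:sharp}.

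\section{Positive solutions: proof of Theorem \ref{th:main}}\label{sec:main}

We write $|v|_r$ for the $\ell^r$ norm of a vector, $|v|=|v|_2$, and $\|X\|_r$ for the $L^r$ norm of a random variable. Positive and negative parts of vectors are taken componentwise. Constants $c,C>0$ may depend on fixed data such as the law of $\xi$, but not on $n$ or $\alpha$, and $n$ is always large enough.

\subsection{Some preparation and strategy of the proof}

For $S\subset[n]$, let $M^{(S)}$ be the matrix $M$ with the rows and columns in $S$ deleted, and put
$$
D^{(S)}=\det(I-M^{(S)})\,,\qquad N^{(S)}=\adj(I-M^{(S)})\ones\,,\qquad\x^{(S)}=N^{(S)}/D^{(S)}\,.
$$
We omit the superscript if $S=\emptyset$, and write $k$ for $\{k\}$ and $Sk$ for $S\cup\{k\}$. Let $M_k=(M_{kj})_{j\ne k}$. In $\la M_k,v\ra$ the sum runs over the indices of $v$.

Regard $M_{ij}$ as the weight of the directed edge $(i,j)$, and let $M_H$ be the product of the weights over a set of edges $H$. By the Leibniz formula, $D=\sum\pm M_H$, where $H$ runs over the unions of vertex-disjoint cycles, loops included. Similarly,
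\begin{equation}\label{eq:adj}
\adj(I-M)_{kl}=\sum_{\mathfrak p}M_{\mathfrak p}D^{(\mathfrak p)}\,,
\end{equation}
where $\mathfrak p$ runs over the self-avoiding paths from $k$ to $l$ (the trivial one if $k=l$) and $D^{(\mathfrak p)}$ is obtained by deleting the vertices of $\mathfrak p$. Hence $N_k=\sum\pm M_H$, where $H$ consists of a possibly trivial path from $k$ and of disjoint cycles avoiding this path. In both sums the monomials are distinct, hence orthogonal. For $D$, this orthogonality was exploited by Basak and Zeitouni \cite{BZ} and by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}.

Splitting off the first step of the path gives
\begin{equation}\label{eq:cavity}
N_k=D^{(k)}+\la M_k,N^{(k)}\ra=D^{(k)}y_k\,,\qquad y_k=1+\la M_k,\x^{(k)}\ra\,,
\end{equation}
the last form being valid if $D^{(k)}\ne0$. The variable $y_k$ is the invasion growth rate of the cavity method \cite{bunin}. Its two factors $M_k$ and $\x^{(k)}$ are independent.

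Let $f$ be $D$, or $N_k$ with $k\notin U$. We denote by $\partial_Uf$ the sum of the terms of $f$ whose edge set meets every vertex of $U$. Since $f^{(S)}$ consists of the terms that avoid $S$, inclusion--exclusion gives
\begin{equation}\label{eq:incl}
f^{(S)}=\sum_{U\subset S}(-1)^{|U|}\partial_Uf\,.
\end{equation}

\begin{lemma}\label{lem:mom}
Let $r\ge2$ and $\E|\xi|^r<\infty$. There is $C$ such that for $\alpha\ge C$, $f$ as above and $|U|=u\ge1$,
$$
\|f-1\|_r\le\frac C\alpha\,,\qquad\|\partial_Uf\|_r\le\sqrt{u!}\,\Big(\frac C{\alpha\sqrt n}\Big)^u\,.
$$
The same bounds hold for any sub-sum of the monomials of $f-1$ or of $\partial_Uf$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.1]{rio}, $\|X+Y\|_r^2\le\|X\|_r^2+(r-1)\|Y\|_r^2$ whenever $\E[Y\mid X]=0$. By induction on the number of variables,
$$
\Big\|\sum_Hc_HM_H\Big\|_r^2\le\sum_Hc_H^2\Big(\frac b{\alpha^2n}\Big)^{|H|}\,,\qquad b=(r-1)\|\xi\|_r^2\,.
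$$
A monomial of degree $\ell$ involves exactly $\ell$ vertices (not counting $k$ if $f=N_k$), and a given set of $\ell$ vertices carries at most $(\ell+1)\ell!$ monomials. So $\partial_Uf$ has at most
$$
(\ell+1)\,\ell!\,\frac{n^{\ell-u}}{(\ell-u)!}\le4^\ell\,u!\,n^{\ell-u}
$$
monomials of degree $\ell$, and $\|\partial_Uf\|_r^2\le u!\,n^{-u}\sum_{\ell\ge u}(4b/\alpha^2)^\ell$. For $f-1$, take $u=0$ and sum over $\ell\ge1$.
\end{proof}

\subsubsection*{Strategy of the proof}
In the rest of this section we assume $(\mathrm H_q)$ and set
$$
p=\frac{2q}{q-1}\in\Big(2,\frac83\Big]\,,\qquad\kappa=\frac1{2q}=\frac12-\frac1p\,,\qquad\beta=(p-2)\kappa\,,\qquad\gamma=\frac\beta{4q}\,,\qquad\delta=\frac\gamma5\,,
$$
$$
\eta=n^{-\gamma}\,,\qquad m=\lceil\log n\rceil\,,\qquad T=n^{1/2-2\kappa}\,.
$$
Note that $T^p=n^{2-p/2}$ and $T^q=n^{q/2-1}\ge n$. Put also
$$
\omega_n=\sup_{t\ge n^{\kappa/2}}\frac{t^q\,\PP\{\xi<-t\}}{\log^2t}\longrightarrow0\,,\qquad\epsilon_n=\omega_n+(\log n)^{-p/2}\,.
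$$

\begin{lemma}\label{lem:main}
For all $\alpha\ge(1-\delta)\alpha_n^*$, we have $\big|P_n(\alpha)-e^{-\Lambda_n(\alpha)}\big|\le C\epsilon_n$.
\end{lemma}

For $\alpha\le(1-\delta)\alpha_n^*$, both $e^{-\Lambda_n(\alpha)}$ and $P_n(\alpha)$ tend to zero uniformly, the latter by Theorem \ref{th:non}(1), whose proof does not use Lemma \ref{lem:main}. The lemma therefore gives the first assertion of Theorem \ref{th:main}. The second follows from $\Pb(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$.

To prove the lemma, we first control all the vectors $\x^{(S)}$ with $|S|\le m$ simultaneously. We then estimate the lower tail of $y_k$ given $M^{(k)}$, and conclude by Poisson approximation. From now on $\alpha\ge(1-\delta)\alpha_n^*$, so that $\alpha^2\ge\log n$. We write $\Lambda=\Lambda_n(\alpha)$ and $\nu=\Lambda/n\le2n^{-1+2\delta}$.

\subsection{Regularity of the minors}

Let $K$ be a large constant. A set $S$ with $|S|\le m$ is \emph{regular} if
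\begin{equation}\label{eq:regular}
\frac12\le D^{(S)}\le2\,,\qquad\bigg|\frac{|\x^{(S)}|^2}n-\frac{\alpha^2}{\alpha^2-1}\bigg|\le\eta\,,\qquad|\x^{(S)}|_q\le K(1+|S|)T\,.
\end{equation}
Let $G_S$ be the event that every $S'\supset S$ with $|S'|\le m$ is regular, and let $G=G_\emptyset$. The event $G_S$ depends only on $M^{(S)}$, and $G_S\subset G_{Sk}$ for $|S|<m$.

\begin{prop}\label{prop:G}
If $K$ is large enough, then $\PP(G^c)\le C(\log n)^{-p/2}$.
\end{prop}

\begin{proof}
\emph{Step 1: deleting vertices.} By Lemma \ref{lem:mom}, $|D-1|\le1/4$ outside an event of probability $C\alpha^{-p}$. Consider the inequalities
$$
\big|(\partial_UN_j)_{j\notin U}\big|_p\le Tm^{1-|U|}\,,\qquad|\partial_UD|\le n^{-\kappa}m^{1-|U|}\,,\qquad1\le|U|\le m\,.
$$
By Lemma \ref{lem:mom}, Markov's inequality and $u!\le m^{u-1}$, the probability that one of them fails is at most
$$
\sum_{u=1}^mn^u\big(nT^{-p}+n^{p\kappa}\big)m^{3p(u-1)/2}\Big(\frac C{\alpha\sqrt n}\Big)^{pu}\le C\alpha^{-p}\,.
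$$
Indeed $nT^{-p}=n^{p\kappa}=n^{p/2-1}$, and the sum is geometric with ratio $o(1)$. When they all hold, \eqref{eq:incl} and the bound $m((1+1/m)^{|S|}-1)\le2|S|$ give, for $|S|\le m$,
\begin{equation}\label{eq:minors}
|D-D^{(S)}|\le2mn^{-\kappa}\,,\qquad|N-N^{(S)}|_p\le2|S|T\,,\qquad|N-N^{(S)}|\le2mn^{1/2-\kappa}\,.
\end{equation}
Here the norms are over the indices outside $S$, and the last bound follows from H\"older's inequality.

\emph{Step 2: the Euclidean norm.} Put $V^{(S)}=(D^{(S)})^2+|N^{(S)}|^2/(\alpha^2n)$. Take $S$ of size $b=\lfloor\sqrt n\rfloor$, and for $k\in S$ let
$$
Y_k=N_k^{(S\setminus k)}=D^{(S)}+\la M_k,N^{(S)}\ra\,.
$$
By orthogonality, $\|N_k-Y_k\|_2^2\le\sum_{l\in S\setminus k}\|\partial_lN_k\|_2^2\le Cb/n$. The same bound holds for $D-D^{(S)}$ and for $N_j-N_j^{(S)}$, $j\notin S$. Hence
$$
\E|N_k^2-Y_k^2|+\E|V-V^{(S)}|\le Cn^{-1/4}\,.
$$
Given $M^{(S)}$, the variables $Y_k^2-V^{(S)}$, $k\in S$, are independent and centered. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum Z_k|^s\le2\sum\E|Z_k|^s$ for such variables and $1\le s\le2$. With $s=p/2$ and $\|Y_k\|_p\le C$, it yields
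$$
\E\Big|\frac1b\sum_{k\in S}Y_k^2-V^{(S)}\Big|\le Cb^{2/p-1}\le Cn^{-\kappa}\,.
$$
Averaging over $S$, we get $\E\big||N|^2/n-V\big|\le Cn^{-\kappa}$. So, outside an event of probability $Cn^{-\kappa/2}$,
\begin{equation}\label{eq:l2}
\big|(1-\alpha^{-2})|N|^2/n-D^2\big|\le n^{-\kappa/2}\,.
\end{equation}

\emph{Step 3: the $\ell^q$ norm.} On the events of Steps 1 and 2, $\mathcal E_k=\{|D^{(k)}|\le2,\ |N^{(k)}|\le2\sqrt n\}$ holds for all $k$. The Fuk--Nagaev inequality \cite[Corollary 1.8]{nagaev} states that for independent centered variables,
$$
\PP\Big\{\Big|\sum Z_j\Big|\ge t\Big\}\le C_pt^{-p}\sum\E|Z_j|^p+2\exp\Big(-c_pt^2\Big/\sum\E Z_j^2\Big)\,.
$$
Apply it to \eqref{eq:cavity} given $M^{(k)}$, and use $\|N_j^{(k)}\|_p\le C$. For a large constant $L$ and all $t\ge L$,
$$
\PP\big(\{|N_k|>t\}\cap\mathcal E_k\big)\le C(\alpha t)^{-p}n^{1-p/2}+2e^{-c\alpha^2t^2}\le C(\alpha t)^{-p}n^{1-p/2}\,.
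$$
Since $q>p$, integration gives
$$
\E\sum_k\min(|N_k|,T)^q\,\un_{\{|N_k|>L\}\cap\mathcal E_k}\le C\alpha^{-p}n^{2-p/2}T^{q-p}=C\alpha^{-p}T^q\,.
$$
The sum is thus smaller than $T^q$ with probability at least $1-C\alpha^{-p}$. If moreover all the $\mathcal E_k$ hold, then $|N|_\infty<T$ and $|N|_q^q\le L^qn+T^q\le CT^q$.

It remains to combine this with \eqref{eq:minors} and \eqref{eq:l2}. For $|S|\le m$ we obtain $|N^{(S)}|_q\le(C+2|S|)T$. Since $\sum_{j\in S}N_j^2\le mT^2$, we also obtain $|\x^{(S)}|^2/n=\alpha^2/(\alpha^2-1)+O(n^{-\kappa/2})$. As $\gamma<\kappa/2$, \eqref{eq:regular} follows.
\end{proof}

\subsection{The lower tail of $y_k$}

Let $|S|\le m$ and $k\in S$, and fix a value of $M^{(S)}$ for which $S$ is regular. Put $v=\x^{(S)}$, $\bar v_j=\max(1,|v_j|)$ and
$$
X_j=M_{kj}v_j\,,\qquad y=1+\sum_{j\notin S}X_j\,,\qquad\J=\{j\notin S:\ |A_{kj}|\bar v_j>\eta\sqrt n\}\,.
$$
In the next lemma, only row $k$ is random.

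\begin{lemma}\label{lem:row}
The following estimates hold uniformly.
\begin{enumerate}
\item[(a)] For $|t|\le\eta$, $\ \PP\{y\le t,\ \J=\emptyset\}=\nu+O(n^{-1-\gamma/2})$.
\item[(b)] $\PP\{y<-1,\ \J=\emptyset\}+\PP\{\sum_{j\notin S}M_{kj}^2>1,\ \J=\emptyset\}\le n^{-2}$.
\item[(c)] If $S=\{k\}$, then $\PP\{y\le\eta,\ \J\ne\emptyset\}\le C(\omega_n+\eta)/n+Cn^{-1-\beta}|v_-|^2$.
\item[(d)] $\E\big(1+\la M_k,v_+\ra\big)_-^2\le n^{-1+\beta/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:regular}, we have $|\bar v|^2\le3n$, $|\bar v|_\infty\le n^{1/2-\kappa}$ and $|\bar v|_q^q\le C(1+|S|)^qn^{q/2-1}$. In particular $\sum_j(\bar v_j/\sqrt n)^p\le3n^{-\beta}$. Since $\beta\ge16\gamma$, it follows that
\begin{equation}\label{eq:tau}
\tau:=\frac1n\sum_j\E\big[A_{kj}^2\bar v_j^2\un_{j\in\J}\big]\le C\eta^{2-p}n^{-\beta}\le\eta^3\,,\qquad\sum_j\PP\{j\in\J\}\le\frac\tau{\eta^2}\le n^{-\beta/2}\le\eta\,.
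\end{equation}

Let $\widetilde X_j=X_j\un_{X_j\ge-\eta}$ and $\lambda=2\log n$. Since $\E\widetilde X_j\ge0$, we have $\E e^{-\lambda\widetilde X_j}\le\exp(\frac12\lambda^2e^{\lambda\eta}\E X_j^2)$. Moreover $\sum\E X_j^2=(1+o(1))/\alpha^2$. So for any set of indices $B$ and any $s>0$,
\begin{equation}\label{eq:chernoff}
\E\exp\Big(-\lambda\sum_{j\in B}\widetilde X_j\Big)\le n^{1+3\delta}\,,\qquad\PP\Big\{\sum_{j\in B}\widetilde X_j\le-s\Big\}\le n^{1+3\delta-2s}\,.
\end{equation}

(a) We use Feller's theorem \cite[Theorem 1]{feller} in the following form. If the $Z_j$ are independent and centered, $|Z_j|\le b$, $\sum\E Z_j^2=1$, $z\ge1$ and $bz^3$ is small enough, then
$$
\PP\Big\{\sum Z_j\le-z\Big\}=\Pb(z)\big(1+O(bz^3)\big)\,.
$$
Conditionally on $\J=\emptyset$, the variables $\alpha X_j$ are independent and bounded by $\eta$. By \eqref{eq:tau}, their sum has mean $O(\tau/\eta)=O(\eta)$ and variance $|v|^2/n+O(\tau/\eta^2)=\alpha^2/(\alpha^2-1)+O(\eta)$. The event $y\le t$ therefore says that the standardized sum is at most $-z$, where $z=\sqrt{\alpha^2-1}\,(1+O(\eta))$.

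If $\alpha\le2\alpha_n^*$, its conditional probability is $\nu(1+O(\eta\log^{3/2}n))$. As $\nu\le2n^{-1+2\delta}$ and $\PP\{\J=\emptyset\}\ge1-\eta$, this proves (a). If $\alpha>2\alpha_n^*$, then by monotonicity in $z$ both this probability and $\nu$ are $O(n^{-3})$.

(b) For the first term, use \eqref{eq:chernoff} with $s=2$. For the second, the variables $\eta^{-2}M_{kj}^2\un_{j\notin\J}$ lie in $[0,1]$ and their means add up to at most $(\alpha\eta)^{-2}$. Chernoff's bound gives a probability at most $\exp(-\eta^{-2}/2)$.

(c) Let $\mu(s)=\sum_j\PP\{X_j<-s\}$ for $\eta\le s\le1$. If $v_j>0$, then $X_j<-s$ forces $A_{kj}<-s\sqrt{n\log n}/\bar v_j$, and this level has modulus in $[n^{\kappa/2},n]$. Since $q\ge4$, the probability is at most $\omega_ns^{-q}(\bar v_j/\sqrt n)^q$. If $v_j<0$, it is at most $Cs^{-p}(|v_j|/\sqrt n)^p\le Cs^{-p}n^{-1-\beta}v_j^2$. Thus
$$
\mu(s)\le Cs^{-q}\big(\omega_n/n+n^{-1-\beta}|v_-|^2\big)\,.
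$$
Note that $X_j<-\eta$ implies $j\in\J$. If $y\le\eta$ and $\J\ne\emptyset$, one of the following four cases occurs. We bound their probabilities by independence, \eqref{eq:tau} and \eqref{eq:chernoff}.
\begin{itemize}
\item No $X_j$ is below $-\eta$. Then for some $j\in\J$ we have $\sum_{l\ne j}\widetilde X_l\le-1+2\eta$. The probability is at most $2n^{-\beta/2}n^{-1+3\delta}\le\eta/n$.
\item Some $X_j$ is below $-1/4$. The probability is at most $\mu(1/4)$.
\item Exactly one $X_j$ is below $-\eta$, and $X_j\ge-1/4$. Then $\sum_{l\ne j}\widetilde X_l\le\eta-3/4$. The probability is at most $\mu(\eta)n^{-1/4}\le\mu(\eta)n^{-\beta/2}$.
\item At least two $X_j$'s are below $-\eta$. The probability is at most $\mu(\eta)^2\le\mu(\eta)n^{-\beta/2}$.
\end{itemize}
Since $\eta^{-q}n^{-\beta/2}=n^{-\beta/4}\le1$, (c) follows.

(d) Redefine $X_j=M_{kj}(v_j)_+$; the bound \eqref{eq:chernoff} remains valid. With $Z_j=|X_j|\un_{X_j<-\eta}$,
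$$
\Big(1+\sum X_j\Big)_-\le\Big(1+\sum\widetilde X_j\Big)_-+\sum Z_j\,.
$$
As $t_-^2\le e^{-\lambda t}$, the first term has second moment at most $n^{-1+3\delta}$. By $(\mathrm H_q)$, $\E\xi^2\un_{\xi<-t}\le Ct^{2-q}\log^2t$ for large $t$. Taking $t=\eta\sqrt n/\bar v_j$, we get
$$
s_0:=\sum\E Z_j^2\le C\eta^{2-q}(\log n)^2n^{-q/2}|\bar v|_q^q\le\eta^{-q}/n=n^{-1+\beta/4}\,.
$$
Finally $\E(\sum Z_j)^2\le s_0+(s_0/\eta)^2\le2s_0$, and $3\delta\le\beta/4$.
\end{proof}

The last term in (c) accounts for a large positive entry multiplying a negative component of $\x^{(k)}$. It is the reason for controlling the minors up to depth $m$. By symmetry,
$$
\theta_s=\E\big[(x_k^{(S)})_-^2\,\un_{G_S}\big]\,,\qquad|S|=s\,,\quad k\notin S\,,
$$
depends only on $s$.

\begin{prop}\label{prop:theta}
We have $\theta_1\le Cn^{-1+\beta/2}$.
\end{prop}

\begin{proof}
Let $|S|=s<m$ and $v=\x^{(Sk)}$. On $G_S$, \eqref{eq:cavity} gives $x_k^{(S)}=(D^{(Sk)}/D^{(S)})(1+\la M_k,v\ra)$, and the ratio of determinants lies in $(0,4]$. Therefore
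$$
(x_k^{(S)})_-\un_{G_S}\le4\Big(\big(1+\la M_k,v_+\ra\big)_-+|\la M_k,v_-\ra|\Big)\un_{G_{Sk}}\,.
$$
Given $M^{(Sk)}$, the variable $\la M_k,v_-\ra$ has second moment $|v_-|^2/(\alpha^2n)$. With Lemma \ref{lem:row}(d), we get
\begin{equation}\label{eq:rec}
\sqrt{\theta_s}\le4n^{-1/2+\beta/4}+\frac4\alpha\sqrt{\theta_{s+1}}\,.
\end{equation}
By \eqref{eq:regular} and symmetry, $\theta_m\le2$. Since $(4/\alpha)^{m-1}\le1/n$, iterating \eqref{eq:rec} proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

Let $W=\#\{k:N_k\le0\}$ and $W^{(k)}=\#\{j\ne k:N_j^{(k)}\le0\}$. On $G$, the system is feasible if and only if $W=0$. Let $\J_k$ be the set $\J$ associated with $S=\{k\}$, and let $I_k$ be the indicator of
$$
G_k\cap\{\J_k=\emptyset\}\cap\{-1\le y_k\le0\}\cap\{|M_k|\le1\}\,.
$$
Let $\mathcal H_k$ be the $\sigma$-field generated by all the entries except those of $M_k$. Lemma \ref{lem:row}(a),(b) gives
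\begin{equation}\label{eq:intensity}
\E[I_k\mid\mathcal H_k]=\big(\nu+O(n^{-1-\gamma/2})\big)\un_{G_k}\,.
\end{equation}
By Lemma \ref{lem:row}(c) and Proposition \ref{prop:theta},
$$
\sum_k\PP\big(G_k\cap\{y_k\le\eta,\ \J_k\ne\emptyset\}\big)\le C\epsilon_n\,.
$$
Combine this with Proposition \ref{prop:G} and Lemma \ref{lem:row}(a),(b), using (a) at $t=0$ and $t=\pm\eta$. Since $N_k=D^{(k)}y_k$, we have $\sum I_k\le W$ and
\begin{equation}\label{eq:three}
\PP\Big\{W\ne\sum_kI_k\Big\}\le C\epsilon_n\,,\qquad\PP\Big\{\min_j|N_j|<\frac\eta2\Big\}\le C\epsilon_n\,,\qquad\PP\{N_k\le0\}\le C\epsilon_n\,.
\end{equation}

\emph{Step 1: comparing $W$ and $W^{(k)}$.} Fix $k$ and let $h=\adj(I-M^{(k)})(M_{jk})_{j\ne k}$. The Schur complement formulas read
\begin{equation}\label{eq:schur}
D=(1-M_{kk})D^{(k)}-\la M_k,h\ra\,,\qquad D^{(k)}N_j=DN_j^{(k)}+h_jN_k\quad(j\ne k)\,.
\end{equation}
By \eqref{eq:adj}, $h_j$ is a sub-sum of $\partial_kN_j=N_j-N_j^{(k)}$. By Lemma \ref{lem:mom}, both have $L^p$ norm at most $C/(\alpha\sqrt n)$. Therefore $\PP\{|h|>1/8\}\le C\alpha^{-p}$, and
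$$
\PP\Big\{\max_{j\ne k}\big(|h_j|+|N_j-N_j^{(k)}|\big)>\frac\eta{100}\Big\}\le Cn^{1-p/2}\eta^{-p}\le C\epsilon_n\,.
$$
Together with \eqref{eq:three}, this shows that $\PP\{W\ne W^{(k)}\}\le C\epsilon_n$. It also shows that the $\mathcal H_k$-measurable event
$$
B_k=\Big\{|M_{kk}|>\frac18\Big\}\cup\Big\{|h|>\frac18\Big\}\cup\Big\{|h|_\infty>\frac\eta{100}\Big\}\cup\Big\{\min_{j\ne k}|N_j^{(k)}|<\frac\eta4\Big\}
$$
has probability at most $C\epsilon_n$.

Suppose that $I_k=1$ and that $B_k$ does not occur. Then $-2\le N_k\le0$, and $D\ge1/4$ by \eqref{eq:schur}. So $|DN_j^{(k)}|\ge\eta/16>|h_jN_k|$ for all $j\ne k$. By \eqref{eq:schur} again, $N_j$ has the sign of $N_j^{(k)}$. Hence $W=W^{(k)}+1$.

\emph{Step 2: the Chen--Stein method} \cite{chen}. Let $f(0)=0$ and $f(w)=\int_0^1u^{w-1}e^{-\Lambda u}du$ for $w\ge1$. Then $0\le wf(w)\le1$ and $\Lambda f(w)\le1$, and an integration by parts gives
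\begin{equation}\label{eq:stein}
\Lambda f(w+1)-wf(w)=\un_{w=0}-e^{-\Lambda}\,.
\end{equation}
We claim that
\begin{align*}
\E[Wf(W)]&=\sum_k\E[I_kf(W)]+O(\epsilon_n)=\sum_k\E[I_kf(W^{(k)}+1)]+O(\epsilon_n)\\
&=\frac1n\sum_k\E[\Lambda f(W^{(k)}+1)\un_{G_k}]+O(\epsilon_n)=\E[\Lambda f(W+1)]+O(\epsilon_n)\,.
\end{align*}
The first equality follows from \eqref{eq:three} and $0\le(W-\sum I_k)f(W)\le1$. In the second, Step 1 and \eqref{eq:intensity} bound the error by
$$
(\sup f)\sum_k\E[I_k\un_{B_k}]\le(\sup f)(\Lambda+1)\,\PP(B_1)\le C\epsilon_n\,.
$$
The third follows from \eqref{eq:intensity}, since $W^{(k)}$ is $\mathcal H_k$-measurable. The last uses $\Lambda f\le1$ and $\PP(G_k^c)+\PP\{W\ne W^{(k)}\}\le C\epsilon_n$. By \eqref{eq:stein}, $\PP\{W=0\}=e^{-\Lambda}+O(\epsilon_n)$, and the lemma is proved.\qed

\section{Non-feasibility: proof of Theorem \ref{th:non}}\label{sec:non}

In this section we only use $\E\xi=0$ and $\E\xi^2=1$, and Lemma \ref{lem:mom} is applied with $r=2$. If $\alpha\to\infty$, then $D>0$ with probability tending to one. In that case it is enough to bound the probability that all the $N_k$'s are positive.

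\subsection{The effect of one atypical row}

\begin{lemma}\label{lem:plant}
Let $F$ be an event and let $E_1,\dots,E_n$ be independent events of common probability $\pi_n$. If $\max_k\PP(F\mid E_k)\to0$, then $\PP(F)\le e^{-n\pi_n}+o(1)$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ and use only the first $\min(n,\lceil K/\pi_n\rceil)$ events. This gives
$$
\PP(F)\le e^{-n\pi_n}+e^{-K}+(K+1)\max_k\PP(F\mid E_k)\,.
$$
Let $n\to\infty$, then $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\alpha\ge C$ and let $a=(a_j)_{j\ne k}$ satisfy $s:=1+\sum a_j<0$. Then
$$
\PP\{N_k>0\mid M_k=a\}\le C\alpha^{-2}\big(1+|a|/|s|\big)^2\,.
$$
\end{lemma}

\begin{proof}
Write $N_j^{(k)}=D^{(k)}-\partial_jD^{(k)}+R_j$, where $R_j$ collects the monomials with a nontrivial path. Such a monomial determines the starting point $j$ of its path, so the $R_j$'s are orthogonal. By \eqref{eq:cavity}, when $M_k=a$,
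$$
N_k-s=s(D^{(k)}-1)-\sum_ja_j\partial_jD^{(k)}+\sum_ja_jR_j\,.
$$
By Lemma \ref{lem:mom}, the right-hand side has $L^2$ norm at most $C(|s|+|a|_1/\sqrt n+|a|)/\alpha\le C(|s|+|a|)/\alpha$. Chebyshev's inequality concludes.
\end{proof}

\subsection{Proof of assertion (1)}

Take any sequence $\alpha\le(1-\eps)\alpha_n^*$. By passing to subsequences, we may assume that $\alpha$ either tends to infinity or is bounded. Let $A_k\in\R^n$ be the full $k$-th row of $A$, let $z=(1-\eps/2)\alpha_n^*$, and let
$$
E_k=\big\{\la A_k,\ones\ra\le-z\sqrt n\,,\ |A_k|^2\le2n\big\}\,,\qquad\pi_n=\PP(E_k)\,.
$$
We first check that $n\pi_n\to\infty$. Fix $u$ so large that $\Pb(u)\ge2e^{-(1+\eps/2)u^2/2}$, and split the row into $b=\lceil z^2/u^2\rceil$ blocks of nearly equal size. By the central limit theorem and the law of large numbers, with probability at least $\Pb(u)/2$ a given block has sum at most $-u\sqrt{n/b}$ and sum of squares at most twice its size. If all the blocks do so, then $E_k$ occurs. Hence
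$$
\pi_n\ge(\Pb(u)/2)^b\ge c\,n^{-(1+\eps/2)(1-\eps/2)^2}\gg1/n\,.
$$

\subsubsection*{The case $\alpha\to\infty$}
On $E_k$, we have $|M_k|+|M_{kk}|\le2/\alpha$, and so $1+\sum_{j\ne k}M_{kj}\le-\eps/3$. Lemmas \ref{lem:bad} and \ref{lem:plant} give $P_n(\alpha)\to0$.

\subsubsection*{The case of bounded $\alpha$}
Now $D$ need not be close to one, and we argue geometrically. Let $F$ be the event of feasibility. By Lemma \ref{lem:plant}, it is enough to prove that $\PP(F\mid E_k)\to0$. The cone
$$
\mathcal C=\big\{(v,t)\in[0,\infty)^{n}\times[0,\infty):\ v_i=t+(Mv)_i\ \text{ for all }i\ne k\big\}
$$
does not depend on row $k$. Put $\hat v=|v|_1/n$ and $L=(\log n)^{1/8}$. We claim that, with probability tending to one,
\begin{equation}\label{eq:spread}
|v|\le L\sqrt n\,\hat v\qquad\text{and}\qquad\alpha t\le CL^2\hat v\qquad\text{for all }(v,t)\in\mathcal C\,.
\end{equation}

The proof follows the symmetrization and contraction scheme of \cite{mendelson}. For independent random vectors $Y_i$, independent uniform signs $\varsigma_i$ and a bounded set $\mathcal K$, we have \cite[Lemma 6.3 and Theorem 4.12]{LT}
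\begin{equation}\label{eq:contraction}
\E\sup_{v\in\mathcal K}\Big|\sum_i\big(|\la Y_i,v\ra|-\E|\la Y_i,v\ra|\big)\Big|\le4\,\E\sup_{v\in\mathcal K}|\la g,v\ra|\,,\qquad g=\sum_i\varsigma_iY_i\,.
\end{equation}
Form $\lfloor(n-1)/2\rfloor$ disjoint pairs $(i,i')$ of indices other than $k$. Take $Y_i=A_i-A_{i'}$ and $\mathcal K=\{|v|=1,\ |v|_1\le\sqrt n/L\}$. The entries of $Y_i$ are i.i.d.\ and symmetric, so Khintchine's and Jensen's inequalities give $\E|\la Y_i,v\ra|\ge c$ on $\mathcal K$. For $v\in\mathcal K$,
$$
|\la g,v\ra|\le\frac n{\sqrt L}+\Big(\sum_jg_j^2\,\un_{g_j^2>Ln}\Big)^{1/2}\,.
$$
The variables $g_j^2/n$ are uniformly integrable, by the central limit theorem and the convergence of their means. So the right-hand side of \eqref{eq:contraction} is $o(n)$, and $\inf_{\mathcal K}\sum_i|\la Y_i,v\ra|\ge cn$ with probability tending to one.

On the other hand, if $(v,t)\in\mathcal C$ then $\la Y_i,v\ra=\alpha\sqrt n(v_i-v_{i'})$. If also $v\in\mathcal K$, then $\sum_i|\la Y_i,v\ra|\le\alpha n/L=o(n)$, a contradiction. By homogeneity, this proves the first part of \eqref{eq:spread}.

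Next apply \eqref{eq:contraction} to the rows $A_i$, $i\ne k$, and the unit ball. We get $\E\sup_{|v|\le1}\sum_{i\ne k}|\la A_i,v\ra|\le5n$, so this supremum is at most $Ln$ with probability tending to one. Summing the equations that define $\mathcal C$ then yields
$$
(n-1)t\le n\hat v+L\sqrt n\,|v|/\alpha\le n\hat v\,(1+L^2/\alpha)\,,
$$
which completes the proof of \eqref{eq:spread}.

Fix the rows $i\ne k$ so that \eqref{eq:spread} holds. The event $F$ can only occur if the corresponding rows of $I-M$ are linearly independent. In that case $\mathcal C$ is a closed pointed cone in a plane, so it has at most two generators $(v,t)$, and $\hat v>0$ for each of them by \eqref{eq:spread}. On $F$, the point $(\x,1)$ belongs to $\mathcal C$ and $1+(M\x)_k=x_k>0$. By linearity, one of the generators satisfies $t+(Mv)_k>0$, and hence
\begin{equation}\label{eq:generator}
\la A_k,v\ra>-CL^2\sqrt n\,\hat v\,.
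\end{equation}
Given $E_k$ and the multiset of its entries, the row $A_k$ is a uniform permutation of these entries. Then $\la A_k,v\ra$ has mean at most $-z\sqrt n\,\hat v\le-L^4\sqrt n\,\hat v/2$, and variance at most $|A_k|^2|v|^2/(n-1)\le3L^2n\hat v^2$. By Chebyshev's inequality, \eqref{eq:generator} has conditional probability $O(L^{-6})$ for each generator. Thus $\PP(F\mid E_k)\to0$.\qed

\subsection{Proof of assertion (2)}

Let $\alpha=c\,\alpha_n^*$. Let $E_k$ be the event that one entry of $M_k$ is at most $-3$, while the others have a sum in $[-1,1]$ and Euclidean norm at most $1$. By Chebyshev's and Markov's inequalities,
$$
\pi_n=\PP(E_k)=(1-o(1))\,n\,\PP\{\xi\le-3\alpha\sqrt n\}\,.
$$
If $a=M_k$ is such a row and $-w$ is its smallest entry, then $1+\sum a_j\le2-w\le-w/3$ and $|a|\le4w/3$. By Lemmas \ref{lem:bad} and \ref{lem:plant}, $P_n(\alpha)\le e^{-n\pi_n}+o(1)$.

So $P_n(\alpha)\to1$ forces $n^2\PP\{\xi\le-t_n\}\to0$, where $t_n=3c\sqrt{2n\log n}$. Since $t^4/\log^2t\asymp n^2$ for $t_n\le t\le t_{n+1}$, \eqref{eq:left} follows.\qed

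\subsection{Proof of assertion (3)}

Choose $0<2c<2/p+1/q-1$ and let $\alpha\le n^c$. By (1), we may assume that $\alpha\to\infty$. Fix a large $K$ and put $u=(n^2/K)^{1/p}$ and $w=(n/K)^{1/q}$. Then $uw/(\alpha^2n)\to\infty$. As $u\ge w$, we also have $u/(\alpha\sqrt n)\to\infty$.

Take three disjoint sets of $\lfloor n/3\rfloor$ indices. Call a triple $(k,j,l)$ in their product \emph{bad} if $A_{jl}>u$ and $A_{kj}<-w$. The expected number of bad triples is $O(K^2)$. Looking first for $(j,l)$ and then for $k$, we see that a bad triple exists with probability at least $1-2e^{-c'K}$, where $c'>0$ does not depend on $K$. It is therefore enough to prove that $N_k<0$ with conditional probability $1-o(1)$, given that a specified triple is bad.

Separating the monomials of $N_k$, write
$$
N_k=F_0+M_{kj}F_1+M_{jl}F_2+M_{kj}M_{jl}N_l^{(\{k,j\})}\,,
$$
where the four coefficients are independent of $M_{kj}$ and $M_{jl}$. The second and third terms are sub-sums of $\partial_jN_k$ and $\partial_{\{j,l\}}N_k$. By Lemma \ref{lem:mom},
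$$
\|F_0\|_2+\|F_1\|_2\le C\,,\qquad\|F_2\|_2\le C/(\alpha\sqrt n)\,,\qquad\|N_l^{(\{k,j\})}-1\|_2\le C/\alpha\,.
$$
Hence, given values of $M_{kj}$ and $M_{jl}$ that make the triple bad,
$$
\Big\|\frac{N_k}{M_{kj}M_{jl}}-1\Big\|_2\le C\Big(\frac{\alpha^2n}{uw}+\frac{\alpha\sqrt n}u+\frac1w+\frac1\alpha\Big)\longrightarrow0\,.
$$
Since $M_{kj}M_{jl}<0$, the proof is complete.\qed

\section{Sparse and non-homogeneous systems: proof of Theorem \ref{th:sparse}}\label{sec:sparse}

When $d\ll n$, the Euclidean norm of $\x$ is too crude a quantity. We control the local averages of $(x_j-r_j)^2$ instead, for all principal submatrices at once.

\subsection{Proof of assertion (1)}

Let $\ell=\lceil\log n\rceil$, and define $\rho>0$ by $\rho^2=(1+\sqrt{\ell/d})/\alpha$. By assumption, $\rho\to0$.

By Bandeira and van Handel \cite[Corollary 3.3]{BvH}, a symmetric matrix with entries $b_{ij}\xi_{ij}$, where the $\xi_{ij}$, $i\le j$, are independent, centered and uniformly sub-Gaussian, has expected spectral norm at most
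$$
C\Big(\max_i\Big(\sum_jb_{ij}^2\Big)^{1/2}+\max_{i,j}|b_{ij}|\sqrt{\log n}\Big)\,.
$$
Applied to the symmetric dilations of the upper and lower triangular parts of $M$, this gives $\E\|M\|\le C\rho^2$. Let $\Omega_S=\{\|M^{(S)}\|\le\rho\}$. Then $\PP(\Omega_\emptyset)\to1$, and $\Omega_S\subset\Omega_{S'}$ for $S\subset S'$. On $\Omega_S$, the matrix $Q^{(S)}=(I-M^{(S)})^{-1}$ exists and $\|Q^{(S)}-I\|\le2\rho$.

Put $\x^{(S)}=Q^{(S)}\br$ and $w^{(S)}=(\x^{(S)}-\br)\un_{\Omega_S}$, with $\br$ restricted to $S^c$. Define the finite number
$$
\Gamma=\max_{S\subset[n]}\ \max_{B\subset S^c,\ |B|\le d}\ \Big\|d^{-1/2}\big|w_B^{(S)}\big|\Big\|_\ell\,.
$$
The maxima are outside the expectation, so no union bound over subsets will be needed. The vector $(d\sigma_{kj}^2)_j$ is a convex combination of indicators of sets of size $d$. By the triangle inequality in $L^{\ell/2}$, for all $k$ and $S$,
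\begin{equation}\label{eq:local}
\Big\|\Big(\sum_{j\notin S}\sigma_{kj}^2(w_j^{(S)})^2\Big)^{1/2}\Big\|_\ell\le\Gamma\,.
\end{equation}

Take $S$ and $B$ as in the definition of $\Gamma$, and let $S'=S\cup B$. On $\Omega_S$, block inversion gives
\begin{equation}\label{eq:block}
\x_B^{(S)}=Q_{BB}^{(S)}(\br_B+g)\,,\qquad g_k=\un_{\Omega_{S'}}\sum_{j\notin S'}M_{kj}x_j^{(S')}\quad(k\in B)\,,
\end{equation}
so that $|w_B^{(S)}|\le2\rho\sqrt d+2|g|$. The entries $M_{kj}$ in \eqref{eq:block} are independent of each other and of $M^{(S')}$. Put
$$
\Sigma^2=\un_{\Omega_{S'}}\max_{k\in B}\sum_{j\notin S'}\sigma_{kj}^2(x_j^{(S')})^2\,.
$$
Given $M^{(S')}$, we have $\E e^{\la t,g\ra}\le\exp(b\Sigma^2|t|^2/\alpha^2)$ for all $t\in\R^B$. Integrating this against a Gaussian measure in $t$ yields $\E\exp(c\alpha^2|g|^2/\Sigma^2)\le2^d$ when $\Sigma>0$. Hence the conditional $L^\ell$ norm of $|g|$ is at most $C\Sigma(\sqrt d+\sqrt\ell)/\alpha$.

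By \eqref{eq:local}, $\|\Sigma\|_\ell\le d^{1/\ell}(1+\Gamma)\le e(1+\Gamma)$. We conclude that $\Gamma\le2\rho+C\rho^2(1+\Gamma)$, and thus $\Gamma\le C\rho$.

Now use \eqref{eq:block} with $S=\emptyset$ and $B=\{k\}$. On $\Omega_\emptyset$,
$$
x_k=Q_{kk}\big(r_k+(M\br)_k-M_{kk}r_k+\la M_k,w^{(k)}\ra\big)\,,\qquad|Q_{kk}-1|\le2\rho\,,\qquad|M_{kk}|\le\rho\,.
$$
The sub-Gaussian moment bound gives $\|(M\br)_k\|_\ell\le C\sqrt\ell/\alpha$. Applied conditionally on $M^{(k)}$ and combined with \eqref{eq:local}, it also gives $\|\la M_k,w^{(k)}\ra\|_\ell\le C\Gamma\sqrt\ell/\alpha$. Taking a maximum over $k$ costs a factor $n^{1/\ell}\le e$, so
$$
\Big\|\un_{\Omega_\emptyset}\max_k\big|x_k-r_k-(M\br)_k\big|\Big\|_\ell\le C\rho\,(1+\alpha_n^*/\alpha)\,.
$$
This proves (1).\qed

\subsection{Proof of assertion (2)}

Let $u_k=r_k/s_k\in[c_0,1/c_0]$, so that $c_0\alpha_n^*\le\widehat\alpha_n\le\alpha_n^*/c_0$. The variables $Z_k=\alpha(M\br)_k/s_k$ are i.i.d.\ $\mathcal N(0,1)$. By (1), uniformly in $k$,
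$$
\alpha x_k/s_k=\alpha u_k+Z_k+o_P(\alpha+\alpha_n^*)\,.
$$
Since $\Pb(z)=e^{-(1+o(1))z^2/2}$, the definition of $\widehat\alpha_n$ gives
$$
\sum_k\Pb\big((1+\eps/2)\widehat\alpha_nu_k\big)\to0\qquad\text{and}\qquad\sum_k\Pb\big((1-\eps/2)\widehat\alpha_nu_k\big)\to\infty\,.
$$
So, with probability tending to one, every $Z_k$ exceeds $-(1+\eps/2)\widehat\alpha_nu_k$ and some $Z_k$ is below $-(1-\eps/2)\widehat\alpha_nu_k$. If $\alpha\ge(1+\eps)\widehat\alpha_n$, then $\min_k(\alpha u_k+Z_k)\ge c\alpha$. If $\alpha\le(1-\eps)\widehat\alpha_n$, this minimum is at most $-c\alpha_n^*$. In both cases it dominates the error term.\qed

\begin{rem}\label{rem:d}
The threshold $\alpha_n^*$ can fail for any fixed $d\ge2$. Take $\br=\ones$, Gaussian entries and a disjoint union of complete graphs on $d+1$ vertices, without loops. Consider the block $B$ with $B_{1j}=-a$ for $j\ge2$, $B_{ij}=b$ for distinct $i,j\ge2$, and zeros elsewhere. For small $b>0$ and $da$ slightly larger than $1-(d-1)b$, the vector $(I-B)^{-1}\ones$ has a negative first component, while
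$$
d\sum B_{ij}^2=(da)^2+d^2(d-1)b^2<1\,.
$$
For large $\alpha$, each of the $n/(d+1)$ independent blocks of $M$ thus falls in a given small neighbourhood of $B$ with probability at least $e^{-(1-c)\alpha^2/2}$. So the probability of feasibility tends to zero at $\alpha=(1+\eps)\alpha_n^*$ if $\eps$ is small.
\end{rem}

\section{Critical scaling, entries bounded from below and sharp conditions}\label{sec:various}

We return to the system \eqref{eq:system}.

\subsection{The expansion at the critical scaling}

If $\E\xi^4<\infty$, then $(\mathrm H_4)$ holds with $p=8/3$ and $\omega_n=O((\log n)^{-2})$. Lemma \ref{lem:main} gives $P_n(\alpha_n^*)=e^{-\Lambda}+O((\log n)^{-4/3})$, where
$$
\Lambda=n\,\Pb\big(\sqrt{2\log n-1}\big)=\sqrt{\frac e{4\pi\log n}}\,\Big(1+O\Big(\frac1{\log n}\Big)\Big)\,.
$$
Expanding the exponential proves \eqref{eq:critical}.

\subsection{Entries bounded from below}

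The endpoint $(p,q)=(2,\infty)$ of Corollary \ref{co:sharp} is not covered by Theorem \ref{th:main}. An $L^2$ version of the argument settles it.

\begin{prop}\label{prop:below}
If $\xi$ is bounded from below, then the threshold holds.
\end{prop}

\begin{proof}
Let $\alpha\ge(1+\eps)\alpha_n^*$, and take now $m=\lceil4\log n/\log\log n\rceil$. Let $f$ be $D-1$ or $N_j-1$. By \eqref{eq:incl} and the Cauchy--Schwarz inequality, for all $|S|\le m$ (with $j\notin S$ in the second case),
$$
(f^{(S)})^2\le e\sum_Um^{|U|}(\partial_Uf)^2\,.
$$
By orthogonality and the count in Lemma \ref{lem:mom}, the sum has expectation at most
$$
\zeta_n=\sum_{\ell\ge1}(\ell+1)\Big(\frac{1+m}{\log n}\Big)^\ell\longrightarrow0\,.
$$
Call $S$ regular if $|D^{(S)}-1|+|\x^{(S)}-\ones|/\sqrt n\le\zeta_n^{1/4}$, and define $G_S$ and $\theta_s$ as before. By Markov's inequality, $\PP(G)\to1$.

Since $\xi$ is bounded from below, $\psi(t)=\log\E e^{-t\xi}$ satisfies $\psi(t)\le Ct^2$ for all $t\ge0$, and $\psi(t)\sim t^2/2$ as $t\downarrow0$. Let $v=\x^{(S)}$ with $S$ regular and $k\in S$. The components $v_j>2$ contribute $o(n)$ to $|v|^2=(1+o(1))n$. Therefore, with $\lambda=2\log n$,
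$$
\sum_j\psi\Big(\frac{\lambda(v_j)_+}{\alpha\sqrt n}\Big)\le(1+o(1))\frac{\lambda^2}{2\alpha^2}\le\frac{1+o(1)}{(1+\eps)^2}\log n\,.
$$
For some $c=c(\eps)>0$, it follows that $\E\exp\big(-\lambda(1-c+\la M_k,v_+\ra)\big)\le n^{-1-c}$, given $M^{(S)}$. Both $\E(1+\la M_k,v_+\ra)_-^2$ and $\PP\{1+\la M_k,v_+\ra\le c\}$ are then at most $n^{-1-c}$.

So \eqref{eq:rec} holds with first term $4n^{-(1+c)/2}$. As $(4/\alpha)^{m-1}\le n^{-2+o(1)}$, we get $\theta_1\le Cn^{-1-c}$. Finally, by Chebyshev's inequality for $\la M_k,\x^{(k)}_-\ra$,
$$
\PP\big(G_k\cap\{y_k\le0\}\big)\le n^{-1-c}+\frac{\theta_1}{c^2\alpha^2}\le Cn^{-1-c}\,.
$$
A union bound over $k$ concludes.
\end{proof}

\subsection{Proof of Corollary \ref{co:sharp}}

(1) Condition \eqref{eq:left} is necessary by Theorem \ref{th:non}(2). Conversely, it implies $\E\xi_-^{8/3}<\infty$, and hence $(\mathrm H_4)$ in both cases considered. Theorem \ref{th:main} then applies.

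(2) If $q=\infty$, use Proposition \ref{prop:below}. If $4\le q<\infty$ and $2/p+1/q\le1$, then $p\ge2q/(q-1)$, so $(\mathrm H_q)$ holds and Theorem \ref{th:main} applies.

If $q<4$, take $\xi$ bounded from above with $\PP\{\xi<-t\}\asymp t^{-q'}$, where $q<q'<4$. The threshold fails by Theorem \ref{th:non}(2). If $q\ge4$ and $2/p+1/q>1$, take a standardized law with tail exponents $p'$ and $q'$ slightly larger than $p$ and $q$. The threshold fails by Theorem \ref{th:non}(3).\qed

\begin{thebibliography}{99}

\bibitem{tour} I.~Akjouj, M.~Barbier, M.~Clenet, W.~Hachem, M.~Ma\"ida, F.~Massol, J.~Najim and V.~C. Tran. Complex systems in ecology: a guided tour with large Lotka--Volterra models and random matrices. {\em Proc. R. Soc. A}, 480:20230284, 2024.

\bibitem{AN} I.~Akjouj and J.~Najim. Feasibility of sparse large Lotka--Volterra ecosystems. {\em J. Math. Biol.}, 85:66, 2022.

\bibitem{BE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\em Ann. Math. Statist.}, 36:299--303, 1965.

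\bibitem{BvH} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. {\em Ann. Probab.}, 44:2479--2506, 2016.

\bibitem{BZ} A.~Basak and O.~Zeitouni. Outliers of random perturbations of Toeplitz matrices with finite symbols. {\em Probab. Theory Related Fields}, 178:771--826, 2020.

\bibitem{BN} P.~Bizeul and J.~Najim. Positive solutions for large random linear systems. {\em Proc. Amer. Math. Soc.}, 149:2333--2348, 2021. arXiv:1904.04559.

\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. {\em Probab. Theory Related Fields}, 182:1163--1181, 2022.

\bibitem{bunin} G.~Bunin. Ecological communities with Lotka--Volterra dynamics. {\em Phys. Rev. E}, 95:042414, 2017.

\bibitem{chen} L.~H.~Y. Chen. Poisson approximation for dependent trials. {\em Ann. Probab.}, 3:534--545, 1975.

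\bibitem{CEN} M.~Clenet, H.~El Ferchichi and J.~Najim. Equilibrium in a large Lotka--Volterra system with pairwise correlated interactions. {\em Stochastic Process. Appl.}, 153:423--444, 2022.

\bibitem{CMN} M.~Clenet, F.~Massol and J.~Najim. Impact of a block structure on the Lotka--Volterra model. arXiv:2311.09470.

\bibitem{dougoud} M.~Dougoud, L.~Vinckenbosch, R.~P. Rohr, L.-F. Bersier and C.~Mazza. The feasibility of equilibria in large ecosystems: a primary but neglected concept in the complexity-stability debate. {\em PLoS Comput. Biol.}, 14(2):e1005988, 2018.

\bibitem{feller} W.~Feller. Generalization of a probability limit theorem of Cram\'er. {\em Trans. Amer. Math. Soc.}, 54:361--372, 1943.

\bibitem{GH} S.~Geman and C.-R. Hwang. A chaos hypothesis for some large systems of random equations. {\em Z. Wahrsch. Verw. Gebiete}, 60:291--314, 1982.

\bibitem{jacquod} Ph.~Jacquod. Feasibility and single parameter scaling of extinctions in large ecological communities. arXiv:2511.04327.

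\bibitem{LT} M.~Ledoux and M.~Talagrand. {\em Probability in Banach Spaces}. Springer, 1991.

\bibitem{mendelson} S.~Mendelson. Learning without concentration. {\em J. ACM}, 62(3):21, 2015.

\bibitem{nagaev} S.~V. Nagaev. Large deviations of sums of independent random variables. {\em Ann. Probab.}, 7:745--789, 1979.

\bibitem{rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. {\em J. Theoret. Probab.}, 22:146--163, 2009.

\end{thebibliography}

\end{document}
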